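\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\far}{\mathrm{far}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\med}{\mathrm{mid}}

\title{Propagation of chaos for signed log gases at vanishing temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ Brownian particles of several species in the plane, coupled by logarithmic potentials of arbitrary sign and anisotropy. Screw and edge dislocations of both signs are the main examples. We prove that every particle stays within $N^{-1/2+o(1)}$ of its mean-field trajectory, and that the marginals converge in total variation, for as long as the mean-field solution is regular. The temperature may be as low as $N^{-1+o(1)}$, and the potential may be regularized at an arbitrarily small radius. This yields a derivation of the Groma--Balogh equations, and answers a question of van Meurs, Peletier and Slangen outside a subpolynomial window at one end of their range. The proof applies the weighted hierarchy estimates of Hess-Childs and Rowan to a stopped system.
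\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is a system of $N$ particles in $\R^2$, each with a label $a_i$ from a finite set $\mathcal S$ of species, which move according to
\begin{equation}\label{eq.SDE}
dX_i=\frac1N\sum_{j\ne i}M_{a_i}K^\eps_{a_ia_j}(X_i-X_j)\,dt+\sqrt{2\theta M_{a_i}}\,dW_i .
\end{equation}
The $W_i$ are independent Brownian motions, $\theta$ is the temperature and the $M_a$ are mobility matrices. The force $K^\eps_{ab}$ is a regularization, inside a core of radius $\eps$, of $K_{ab}=-\nabla V_{ab}$, where $V_{ab}$ has a logarithmic singularity. Two examples with $\mathcal S=\{\pm1\}$ are
\begin{align}
V_{ab}&=-ab\log|x|, & M_a&=I,\label{eq.screw}\\
V_{ab}&=ab\Big({-}\log|x|+\frac{x_1^2}{|x|^2}\Big), & M_a&=\operatorname{diag}(1,m).\label{eq.edge}
\end{align}
The first describes planar charges or screw dislocations. The second describes edge dislocations, which glide with mobility $1$ and climb with a much smaller mobility $m$.

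For independent initial data, the densities $\rho_a$ of the species are expected to solve
\begin{equation}\label{eq.MV}
\partial_t\rho_a+\nabla\cdot(\rho_aM_aF_a)=\theta\,\nabla\cdot(M_a\nabla\rho_a),\qquad F_a:=\sum_{b}K_{ab}*\rho_b .
\end{equation}
At zero temperature, and with possibly degenerate mobilities $M^0_a$, this becomes
\begin{equation}\label{eq.GB}
\partial_t\rho^0_a+\nabla\cdot(\rho^0_aM^0_aF^0_a)=0,\qquad F^0_a:=\sum_bK_{ab}*\rho^0_b .
\end{equation}
These are the \emph{Groma--Balogh equations}. They were obtained formally in~\cite{GB} and underlie much of the continuum theory of dislocations; see~\cite{CEMR} for a solution theory.

For a single species, singular mean-field limits are now well understood~\cite{JW,Ser,BJW,NS}. The arguments there use that two nearby particles have almost the same mean-field velocity, which cancels one power of the singularity. Particles of opposite sign stream through each other at a speed of order one, so this cancellation is lost. They also attract each other and collide. The duality method of~\cite{BDJ} needs the divergence of an odd kernel to be square integrable, which excludes both examples.

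Much less is therefore known with two signs. Without noise, Garroni, van Meurs, Peletier and Scardia~\cite{GMPS} derive~\eqref{eq.GB} when $\eps\to0$ logarithmically slowly in $N$. They also show that convergence can fail for smaller cores, because dipoles form. With noise, van Meurs, Peletier and Slangen~\cite{MPS} construct weak solutions for~\eqref{eq.screw} without a core, and obtain~\eqref{eq.MV} along subsequences when $\theta$ is fixed and large enough. They ask whether the Groma--Balogh equations appear in the range
\begin{equation}\label{eq.range}
1/N\ll\theta\ll1 .
\end{equation}
The lower end of this range is natural. When $N\theta\le\frac12$, an isolated pair of opposite charges never separates after colliding~\cite{FJ,MPS}. The different model in which colliding pairs are removed is constructed in~\cite{MT}.

We answer this question whenever $N\theta\ge e^{C\sqrt{\log N}}$, for general potentials and with a nearly $N^{-1/2}$ rate. The main tool comes from Hess-Childs and Rowan~\cite{HCR}, who build on the entropic method of Lacker~\cite{Lac}. For bounded forces and a fixed temperature, they estimate the $k$-particle marginal divided by $\rho^{\otimes k}$ in $L^2(\rho^{\otimes k})$. The growth of this norm is controlled by the corresponding norm for $k+1$ particles, and the resulting inequalities are iterated in $k$. Hierarchies of this kind have been used for singular forces at a fixed temperature by Bresch, Jabin and Soler~\cite{BJS} and by Wang~\cite{Wan}. In all of these estimates the growth rate contains a factor $1/\theta$, which for us can be nearly $N$. We show that the weighted hierarchy can nevertheless be closed, with a growth rate per particle that tends to zero.

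\subsection{Statement of main results}

We write $z=(x,a)$, $\rho(z)=\rho_a(x)$ and $\int dz=\sum_a\int dx$. Fix $T>0$ and $L\ge1$.

\begin{definition}\label{def.admissible}
The system~\eqref{eq.SDE} is \emph{admissible} if the following hold.
\begin{enumerate}
\item Each $V_{ab}=V_{ba}$ is even and smooth on $\R^2\setminus\{0\}$, and $K_{ab}$ is homogeneous of degree $-1$.
\item We have $0<\eps\le N^{-1/2}$ and $K^\eps_{ab}=-\nabla V^\eps_{ab}$. Here $V^\eps_{ab}=V^\eps_{ba}$ is smooth and even, agrees with $V_{ab}$ for $|x|\ge\eps$, and satisfies $|K^\eps_{ab}(x)|\le L/|x|$.
\item We have $0<\theta\le1$, and the $M_a$ are symmetric with $mI\le M_a\le I$ for some $m>0$.
\end{enumerate}
\end{definition}

No sign condition is imposed. The drift of an admissible system is smooth and bounded, so~\eqref{eq.SDE} has a unique strong solution.

\begin{definition}\label{def.regular}
A positive classical solution $\rho\in C([0,T];L^1)$ of~\eqref{eq.MV} with total mass one is \emph{$L$-regular} if, on $[0,T]\times\R^2$,
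\[
\sum_a\rho_a\le L,\qquad|\nabla\log\rho_a|\le L,\qquad|F_a|+|\nabla F_a|\le L,\qquad\rho_a(0,x)\le Le^{-|x|/L}.
\]
\end{definition}

We take $(X_i(0),a_i)$ i.i.d.\ with density $\rho(0)$ and independent of the $W_i$. We set $Z_i=(X_i,a_i)$ and let $f_{k,N}(t)$ be the density of $(Z_1,\dots,Z_k)(t)$. The \emph{mean-field trajectories} solve
\begin{equation}\label{eq.bar}
d\bar X_i=M_{a_i}F_{a_i}(t,\bar X_i)\,dt+\sqrt{2\theta M_{a_i}}\,dW_i,\qquad\bar X_i(0)=X_i(0).
\end{equation}
The pairs $(\bar X_i(t),a_i)$ are then i.i.d.\ with density $\rho(t)$.

Constants $C$ depend only on $T$, $L$ and the potentials $V_{ab}$. An event holds \emph{with overwhelming probability} if, for every $\alpha>0$, it fails with probability at most $C_\alpha N^{-\alpha}$. In particular, no constant depends on $N$, $\theta$, $M_a$ or $\eps$.

\begin{theorem}\label{thm.main}
There is a constant $C_0$ with the following property. Suppose that~\eqref{eq.SDE} is admissible, that $\rho$ is $L$-regular, and that
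\begin{equation}\label{eq.condition}
N\theta m\ge e^{C_0\sqrt{\log N}}.
\end{equation}
Then, with overwhelming probability,
\begin{equation}\label{eq.coupling}
\max_{i\le N}\,\sup_{t\le T}|X_i(t)-\bar X_i(t)|\le N^{-1/2}e^{C_0\sqrt{\log N}}.
\end{equation}
Moreover, for all $1\le k\le N$,
\begin{equation}\label{eq.TV}
\sup_{t\le T}\|f_{k,N}(t)-\rho(t)^{\otimes k}\|_{L^1}\le C\sqrt k\,(N\theta m)^{-1/20}.
\end{equation}
\end{theorem}

The second result identifies the limit as the temperature vanishes.

\begin{theorem}\label{thm.GB}
Let $0\le M^0_a\le I$ be symmetric, and let
\[
\rho^0\in C([0,T];L^1)\cap L^\infty([0,T];H^4\cap W^{2,4/3})
\]
solve~\eqref{eq.GB}. Suppose that $\rho^0(0)$ is a positive probability density with $|\nabla\log\rho^0_a(0)|\le L$ and $\rho^0_a(0,x)\le Le^{-|x|/L}$. Consider admissible systems with i.i.d.\ initial data of density $\rho^0(0)$, such that as $N\to\infty$
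\[
\theta\to0,\qquad M_a\to M^0_a,\qquad\frac{\log(N\theta m)}{\sqrt{\log N}}\to\infty .
\]
Then $\sup_{t\le T}\|f_{k,N}(t)-\rho^0(t)^{\otimes k}\|_{L^1}\to0$ for every $k$.
\end{theorem}

\begin{remark}
In~\cite{MPS} the coupling constant is $\gamma$ and the noise has amplitude $\sigma$. After a change of time, $N\theta=\sigma^2/(2\gamma)$, and their range $1/N\ll\gamma\ll1$ is~\eqref{eq.range}. Theorem~\ref{thm.GB} covers every power law $\gamma=N^{-s}$ with $0<s<1$, and also $N\gamma\to\infty$ arbitrarily slowly.
\end{remark}

\begin{remark}
In the example~\eqref{eq.edge} the climb mobility may tend to zero. For instance, $\theta=m=N^{-1/3}$ is allowed. The limit is then the original Groma--Balogh model, in which edge dislocations only glide.
\end{remark}

\begin{remark}
For~\eqref{eq.screw} the horizon $T$ is arbitrary. Indeed, $\max_\pm\|\rho^0_\pm\|_{L^\infty}$ does not increase, so~\eqref{eq.Hs} below and the usual logarithmic bound on $\nabla F^0$ give global regularity, as for the planar Euler equation~\cite{MB}. For general potentials, which may be purely attractive, the theorems apply for as long as the solution stays smooth.
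\end{remark}

\begin{remark}
Since the estimates are uniform in $\eps$, they pass to the system without a core; see Proposition~\ref{prop.nocore}. Uniqueness for that system is not known, and we make no claim about weak solutions that are not limits of regularized ones.
\end{remark}

\begin{remark}
Two further cases are not covered. One is the window $1\ll N\theta\le e^{C_0\sqrt{\log N}}$ at the lower end of~\eqref{eq.range}. The other is a climb mobility that is exactly zero at finite $N$. The exponent $1/20$ in~\eqref{eq.TV} has not been optimized.
\end{remark}

\subsection{Overview of the argument}

We split the force at a radius $\ell$ slightly larger than the interparticle distance $N^{-1/2}$, but smaller than $\sqrt\theta$. We stop the system at the first time $\tau$ when either a disc of radius $2\ell$ is overcrowded, or the far field differs from $F$ by more than a threshold $\zeta\ll\sqrt\theta$.

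\subsubsection{Weighted hierarchy estimates}

The feature of~\cite{HCR} that matters here is that, in a norm weighted by $\rho^{\otimes k}$, the mean-field drift drops out of the energy estimate. One pays the factor $1/\theta$ only on the square of the \emph{error} in the force. Before time $\tau$ this error has three parts.
\begin{itemize}
\item The far field contributes $\zeta^2/\theta$, which is small.
\item The near field of the other $N-k$ particles contributes $\ell^2/\theta$ times the norm at level $k+1$. As in~\cite{BJS}, we work in $L^q$ and use H\"older's inequality. We take $q=\log N$.
\item The near field of the $k$ tagged particles is absorbed by the dissipation. This is possible for every $k\le N$ because each particle has few neighbors before $\tau$. The innermost part of the singularity is put into a Gibbs weight, a device also used in~\cite{BJS,BJW}.
\end{itemize}
The outcome is a hierarchy $\dot y_k\le R^{-1}k\,(y_k+y_{k+1})$ with $R$ large, which ends at $k=N$. We tilt the marginals by an exponential of the total impulse that one particle receives from its neighbors. The same hierarchy then bounds this time integral as well.

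\subsubsection{Removing the stopping time}

The hierarchy shows that overcrowding is very unlikely and that all near-field impulses are small. The far field is then stable in $L^r$, by the Calder\'on--Zygmund theorem and an inequality of Loeper~\cite{Loe}. This step follows the stability analysis of the random vortex method~\cite{Lon}, and it has no factor $1/\theta$. The choice $r=\sqrt{\log N}$ leads to~\eqref{eq.condition}. Stopping a mean-field system until it is shown to behave well is a familiar strategy; see for example~\cite{LP,LL}.

\subsubsection{Organization of the argument}

Section~\ref{s.scales} introduces the stopping time and the weights, and states two lemmas about the weights. Section~\ref{s.hierarchy} proves the hierarchy and draws its consequences, with the proofs of the two lemmas left to its end. Theorem~\ref{thm.main} is proved in Section~\ref{s.proof}. In Section~\ref{s.extend} we send the temperature to zero, which gives Theorem~\ref{thm.GB}, and we remove the core.

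\section{Scales and weights}\label{s.scales}

Until the end of Section~\ref{s.proof} we work in the setting of Theorem~\ref{thm.main}. We may assume that $N$ is large. Fix a number $R$ with
\begin{equation}\label{eq.R}
e^{C_1\sqrt{\log N}}\le R\le(N\theta m)^{1/10},
\end{equation}
where $C_1\ge1$ is chosen in Section~\ref{s.proof} and $C_0=10C_1$. Set
\begin{gather*}
q=\log N,\qquad p=\frac q{q-1},\qquad\beta=\frac1{N\theta},\qquad r_0=N^{-2},\\
\ell=RN^{-1/2},\qquad\zeta=R^4N^{-1/2},\qquad\lambda=R^{-3}N^{1/2},\qquad n=4000LR^2 .
\end{gather*}
We will often use that $\beta\le R^{-10}$, that $\lambda\ell=R^{-2}$, that $N^{1/q}=e$, and that $Cq^5\le R$ for large $N$.

Let $\chi$ be smooth and radial, with $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$. Omitting the species indices, we define
\[
K^\near=\chi(\cdot/\ell)K^\eps,\qquad K^\far=(1-\chi(\cdot/\ell))K,\qquad\kappa(x)=L|x|^{-1}\one_{|x|\le2\ell}.
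\]
Then $K^\eps=K^\near+K^\far$ and $|K^\near|\le\kappa$. The far field and the near-field impulses are
\[
F^\far_a(t,x)=\frac1N\sum_jK^\far_{aa_j}(x-X_j(t)),\qquad I_i(t)=\int_0^t\frac1N\sum_{j\ne i}|K^\near_{a_ia_j}(X_i-X_j)|\,ds .
\]

\begin{definition}
A configuration is \emph{sparse} if every closed disc of radius $2\ell$ contains fewer than $n$ of its points. We let $S_k$ be the set of sparse $k$-particle configurations. We let $\tau$ be the first time $t\le T$ at which $(Z_1,\dots,Z_N)$ is not sparse or
\[
\max_a\|F^\far_a(t)-F_a(t)\|_{L^\infty}\ge\zeta,
\]
and put $\tau=\infty$ if there is no such time.
\end{definition}

Both conditions are closed, so one of them holds at time $\tau$ when $\tau\le T$. The time $\tau$ is invariant under relabeling the particles. Any part of a sparse configuration is sparse.

Next we isolate the innermost part of the potential. Let
\[
\Gamma_{ab}(x)=\chi(x/r_0)\big(V^\eps_{ab}(x)-V^\eps_{ab}(r_0e_1)\big),\qquad K^\med_{ab}=K^\near_{ab}+\nabla\Gamma_{ab}.
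\]
The function $\Gamma_{ab}=\Gamma_{ba}$ is smooth and even. Integrating $|\nabla V^\eps|\le L/|x|$ along a ray and a circle gives
\begin{equation}\label{eq.Gamma}
|\Gamma|\le C\log\frac{4r_0}{|x|}\,\one_{|x|\le2r_0},\qquad|\nabla\Gamma|\le\frac C{|x|}\one_{|x|\le2r_0},\qquad|K^\med|\le\frac C{|x|}\one_{r_0\le|x|\le2\ell}.
\end{equation}

\begin{definition}
The $k$-particle weights are
\[
w_k=\exp\Big({-\beta}\sum_{i<j\le k}\Gamma_{a_ia_j}(x_i-x_j)\Big),\qquad\pi_k(t)=w_k\,\rho(t)^{\otimes k}.
\]
Given points $z_1,\dots,z_j$ and a species $a$, the weight seen by one more particle is
\[
\Theta(y)=\exp\Big({-\beta}\sum_{l\le j}\Gamma_{aa_l}(y-x_l)\Big).
\]
\end{definition}

The following two lemmas are proved in Subsection~\ref{ss.weights}. The first says that the weights are almost trivial on sparse configurations.

\begin{lemma}\label{lem.weight}
Let $z_1,\dots,z_j$ be sparse, with $j\le N$, and let $|s|\le q$. Then $\Theta=1$ outside a set $\mathcal N$ satisfying
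\begin{equation}\label{eq.theta}
\int_{\mathcal N}\Theta^s\,dy\le CN^{-3}.
\end{equation}
Consequently, for $k\le N$, $x\in\R^2$ and $\gamma\in\{1,\frac54\}$,
\begin{align}
\int_{S_k}w_k^s\,\rho^{\otimes k}&\le(1+CN^{-3})^k,\label{eq.mass}\\
\Big(\int\kappa(x-y)^{\gamma p}\,\Theta(y)\rho_a(y)\,dy\Big)^{1/p}&\le C\ell^{2-\gamma}.\label{eq.kappa}
\end{align}
\end{lemma}

The second controls all the interactions between tagged particles.

\begin{lemma}\label{lem.form}
Let
\[
\mathcal V(x)=\frac{n\beta}{N|x|^2}\one_{r_0\le|x|\le2\ell}+\frac{\lambda}{N|x|}\one_{|x|\le2\ell}+\frac\beta{|x|}\one_{|x|\le2r_0}.
\]
If $\psi\in H^1(\pi_k)$ vanishes outside $S_k$, then
\[
\sum_{i\ne j}\int\mathcal V(x_i-x_j)\,\psi^2\pi_k\le\frac{Cq^3}N\int|\nabla\psi|^2\pi_k+\frac{Cq^3k}{R^2}\int\psi^2\pi_k .
\]
\end{lemma}

\section{Hierarchy bounds}\label{s.hierarchy}

\begin{definition}
For $1\le k\le N$, the stopped and tilted marginal $f_k$ is defined by
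\[
\int\varphi f_k(t)=\E\big[\varphi(Z_1(t),\dots,Z_k(t))\,e^{\lambda I_1(t)}\one_{t<\tau}\big].
\]
We put $f_{N+1}=0$, and
\[
g_k=\frac{f_k}{\pi_k},\qquad y_k=\int g_k^q\,\pi_k,\qquad y_{N+1}=0 .
\]
\end{definition}

Note that $f_k$ vanishes outside $S_k$. For fixed $N$ and $\eps$, the drifts in~\eqref{eq.SDE} and~\eqref{eq.bar}, the impulse $I_1$ and $w_k^{\pm1}$ are all bounded. Girsanov's theorem therefore gives
\begin{equation}\label{eq.finite}
\sup_{t\le T}\int g_k^s\,\pi_k<\infty\qquad\text{for every }1\le s<\infty .
\end{equation}
This is only used qualitatively. The central estimate is the following.

\begin{proposition}\label{prop.hierarchy}
For $1\le k\le N$ and $t\le T$,
\begin{equation}\label{eq.hierarchy}
y_k(t)\le y_k(0)+\frac kR\int_0^t(y_k+y_{k+1})\,ds .
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $k$ from $f,g,w,\pi$, and abbreviate $M_i=M_{a_i}$, $F_i=F_{a_i}(t,x_i)$ and $K_{ij}=K_{a_ia_j}(x_i-x_j)$. We write $M$ for the block diagonal matrix with blocks $M_i$.

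\emph{Step 1: the equation for $f$.} Since $\theta\beta=1/N$, the force on a particle $i\le k$ equals
\[
F_i+\theta\nabla_i\log w+(F^\far_i-F_i)+\frac1N\sum_{j\le k,\,j\ne i}K^\med_{ij}+\frac1N\sum_{j>k}K^\near_{ij}.
\]
Apply It\^o's formula to $\varphi\,e^{\lambda I_1}$ with $\varphi\ge0$, and discard the mass lost at time $\tau$. In the sense of distributions, we obtain
\begin{equation}\label{eq.FP}
\partial_tf\le\sum_{i\le k}\nabla_i\cdot M_i\big(\theta\nabla_if-\theta f\nabla_i\log w-fF_i-\mathcal J_i\big)+\mathcal Q .
\end{equation}
Here $\mathcal J_i$ comes from the last three terms of the force, and $\mathcal Q\ge0$ comes from $\lambda\dot I_1$. Both $\tau$ and $I_1$ are symmetric in the particles $k+1,\dots,N$. Hence, with
\[
G_i:=\frac1\pi\int\kappa(x_i-x_{k+1})f_{k+1}\,dz_{k+1},
\]
we have
\begin{equation}\label{eq.JQ}
\frac{|\mathcal J_i|}\pi\le\Big(\zeta+\frac1N\sum_{j\le k,\,j\ne i}|K^\med_{ij}|\Big)g+G_i,\qquad
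\frac{\mathcal Q}\pi\le\frac\lambda N\sum_{j=2}^k\kappa(x_1-x_j)\,g+\lambda G_1 .
\end{equation}

\emph{Step 2: the energy inequality.} Let $U_i=M_i(F_i-\theta\nabla_i\log\rho(z_i))$, so that $|U_i|\le2L$. Equation~\eqref{eq.MV} and the inequality~\eqref{eq.FP} read
\[
\partial_t\pi=-\nabla\cdot(\pi U)+\pi\,U\cdot\nabla\log w,\qquad
\partial_tf\le\nabla\cdot(\theta\pi M\nabla g-g\pi U-M\mathcal J)+\mathcal Q .
\]
Insert these into
\[
\dot y_k=q\int g^{q-1}\partial_tf-(q-1)\int g^q\partial_t\pi
\]
and integrate by parts. The term $(q-1)\int\pi\,U\cdot\nabla g^q$ appears twice with opposite signs, so the mean-field drift cancels. We are left with
\[
\dot y_k\le-q(q-1)\int g^{q-2}\nabla g\cdot M(\theta\pi\nabla g-\mathcal J)+q\int g^{q-1}\mathcal Q-(q-1)\int g^q\,\pi\,U\cdot\nabla\log w .
\]
Let $\psi=g^{q/2}$. Young's inequality and $mI\le M\le I$ give
\begin{equation}\label{eq.energy}
\dot y_k+\theta m\int|\nabla\psi|^2\pi\le\frac{q^2}\theta\int g^{q-2}\frac{|\mathcal J|^2}\pi+q\int g^{q-1}\mathcal Q+Cq\beta\sum_{i\ne j}\int|\nabla\Gamma_{ij}|\,\psi^2\pi .
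\end{equation}

This computation is justified as follows. For fixed $N$ and $\eps$, the function $\nabla\log\pi$ is bounded and $|\mathcal J|+\mathcal Q\le C_{N,\eps}f$. Mollify~\eqref{eq.FP} in space. The mollified density is, in time, an absolutely continuous function minus a nondecreasing one, so the chain rule applies as an inequality. The mollified equation has the same form, and its $\mathcal J$ includes a commutator with the bounded smooth-in-space or Lipschitz drifts $\theta\nabla\log w$ and $F$. By~\eqref{eq.finite}, the integrations by parts can be made with a spatial cutoff which is then removed. Also by~\eqref{eq.finite}, the mollified versions of $g$, $\mathcal J/\pi$ and $\mathcal Q/\pi$ converge in $L^q(\pi\,dz\,dt)$. The right side of~\eqref{eq.energy} contains no derivative of $g$, and the dissipation is lower semicontinuous. Thus~\eqref{eq.energy} holds after integration over $[0,t]$, and $\psi\in H^1(\pi)$ for almost every time.

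\emph{Step 3: the untagged particles.} We have $\pi_{k+1}/\pi_k=\Theta(x_{k+1})\rho(z_{k+1})$. On $S_k$, H\"older's inequality and~\eqref{eq.kappa} give
\[
G_i\le C\ell\Big(\int g_{k+1}^q\frac{\pi_{k+1}}{\pi_k}\,dz_{k+1}\Big)^{1/q}.
\]
Since $g$ vanishes outside $S_k$, it follows that
\begin{equation}\label{eq.G}
\int g^{q-2}G_i^2\,\pi\le C\ell^2(y_k+y_{k+1}),\qquad\int g^{q-1}G_1\,\pi\le C\ell\,(y_k+y_{k+1}).
\end{equation}

\emph{Step 4: the tagged particles.} On $S_k$, fewer than $n$ of the $K^\med_{ij}$ are nonzero for each $i$. By Cauchy--Schwarz,
\[
\frac1\theta\Big(\frac1N\sum_{j}|K^\med_{ij}|\Big)^2\le\frac{n\beta}N\sum_j|K^\med_{ij}|^2 .
\]
Combining this with~\eqref{eq.Gamma}, \eqref{eq.JQ} and~\eqref{eq.G}, we bound the right side of~\eqref{eq.energy} by
\[
Cq^2k\Big(\frac{\zeta^2+\ell^2}\theta+\lambda\ell\Big)(y_k+y_{k+1})+Cq^2\sum_{i\ne j}\int\mathcal V(x_i-x_j)\,\psi^2\pi .
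\]
Now $\ell^2/\theta\le\zeta^2/\theta=R^8\beta\le R^{-2}$ and $\lambda\ell=R^{-2}$. By Lemma~\ref{lem.form}, the last display is at most
\[
\frac{Cq^5}N\int|\nabla\psi|^2\pi+\frac{Cq^5k}{R^2}(y_k+y_{k+1}).
\]
The first term is absorbed by the dissipation, because $\theta m\ge R^{10}/N$. The second is at most $R^{-1}k(y_k+y_{k+1})$.
\end{proof}

\subsection{ODE hierarchy estimates}

\begin{proposition}\label{prop.y}
For $1\le k\le N$ and $t\le T$, we have $y_k(t)\le e^{k(1+3t)/R}$.
\end{proposition}

\begin{proof}
Write $Y_k(t)=e^{k(1+3t)/R}$. At time zero, $g_k\le\one_{S_k}/w_k$. So~\eqref{eq.mass} with $s=1-q$ gives $y_k(0)\le Y_k(0)$.

We use downward induction on $k$, starting from $y_{N+1}=0$. Suppose that $y_{k+1}\le Y_{k+1}$. For large $N$ we have $Y_{k+1}\le2Y_k$ on $[0,T]$, and hence
\[
Y_k(t)=Y_k(0)+\frac{3k}R\int_0^tY_k\,ds\ge y_k(0)+\frac kR\int_0^t(Y_k+y_{k+1})\,ds .
\]
Subtracting this from~\eqref{eq.hierarchy} and applying Gr\"onwall's inequality gives $y_k\le Y_k$.
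\end{proof}

\subsection{Bounds on the stopped system}

By H\"older's inequality and Proposition~\ref{prop.y}, for $\varphi\ge0$,
\begin{equation}\label{eq.holder}
\int\varphi f_k\le2^k\Big(\int_{S_k}\varphi^p\,\pi_k\Big)^{1/p}.
\end{equation}
In particular, \eqref{eq.kappa} gives
\begin{equation}\label{eq.pair}
\int\kappa(x_1-x_2)^\gamma f_2\le C\ell^{2-\gamma},\qquad\gamma\in\{1,\tfrac54\}.
\end{equation}
Since $e^{\lambda I_1}\ge1$, these bounds also hold without the tilt, and then for any choice of distinct particles.

\begin{proposition}\label{prop.stopped}
With overwhelming probability, $\max_iI_i(T\wedge\tau)\le q^2/\lambda$ and the configuration at time $T\wedge\tau$ is sparse.
\end{proposition}

\begin{proof}
\emph{Impulses.} By~\eqref{eq.pair},
\[
\E e^{\lambda I_1(T\wedge\tau)}\le1+\lambda\int_0^T\!\!\int\kappa(x_1-x_2)f_2\,dt\le1+C\lambda\ell\le2 .
\]
Markov's inequality and exchangeability give $\P(\max_iI_i(T\wedge\tau)>q^2/\lambda)\le2Ne^{-q^2}$.

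\emph{Sparsity at a fixed time.} Let $k=\lceil n\rceil$, and let $E$ be the set of $k$-particle configurations with $|x_j-x_1|\le6\ell$ for all $j$. Integrate out $z_k,\dots,z_2$ in turn. By~\eqref{eq.theta}, each integration contributes at most $36\pi L\ell^2+CN^{-3}\le120L\ell^2$. Thus
\[
\int_{E\cap S_k}\pi_k\le(120L\ell^2)^{k-1}.
\]
Note that $(120L\ell^2)^{1/p}\le120eL\ell^2$. By~\eqref{eq.holder}, the probability that $t<\tau$ and that some $k$ particles are within $6\ell$ of one another at time $t$ is at most
\begin{equation}\label{eq.crowd}
\binom Nk2^k(120eL\ell^2)^{k-1}\le N\Big(\frac{240e^2LR^2}k\Big)^k\le N2^{-k}.
\end{equation}
The initial positions are independent, so the same bound holds at $t=0$ without the condition $t<\tau$.

\emph{Sparsity at time $T\wedge\tau$.} Fix $\alpha>0$. Jensen's inequality and~\eqref{eq.pair} give
\begin{equation}\label{eq.54}
\E\int_0^{T\wedge\tau}\dot I_i^{\,5/4}\,dt\le C .
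\end{equation}
Outside an event of probability $C_\alpha N^{-\alpha}$, all of these integrals are at most $N^{\alpha+1}$, and all the $W_i$ are $\frac15$-H\"older on $[0,T]$ with constant $N$. The far field is bounded by $L+\zeta$ before $\tau$. So every $X_i$ is $\frac15$-H\"older on $[0,T\wedge\tau]$ with constant $CN^{\alpha+1}$.

Take a grid of times with step $N^{-5(\alpha+3)}$. During one step of $[0,T\wedge\tau]$, no particle moves by more than $\ell$. Suppose that the configuration at time $T\wedge\tau$ is not sparse. Then either $\tau=0$ and the initial configuration is not sparse, or some $k$ particles are within $6\ell$ of one another at the last grid time strictly before $T\wedge\tau$. We sum~\eqref{eq.crowd} over the grid. Since $k\ge e^{2\sqrt{\log N}}$, the sum is at most $C_\alpha N^{-\alpha}$.
\end{proof}

\subsection{Proofs of the bounds on the weights}\label{ss.weights}

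\begin{proof}[Proof of Lemma~\ref{lem.weight}]
Let $\mathcal N$ be the union of the discs $B(x_l,2r_0)$. On any one of them, sparsity leaves $j'<n$ nonzero terms in the exponent of $\Theta$. By~\eqref{eq.Gamma}, each contributes to $\Theta^s$ a factor of at most
\[
\max\Big(1,\frac{4r_0}{|y-x_{l'}|}\Big)^{Cq\beta}.
\]
We apply H\"older's inequality with $j'$ equal exponents. Since $Cnq\beta\le1$, the integral of $\Theta^s$ over the disc is at most $Cr_0^2$. There are at most $N$ discs, which proves~\eqref{eq.theta}.

It follows that $\int\Theta^s\rho\,dz\le1+CN^{-3}$. Integrating out one particle at a time gives~\eqref{eq.mass}.

For~\eqref{eq.kappa}, use H\"older's inequality on $B=B(x,2\ell)$ with exponents $\frac32$ and $3$. For large $N$ we have $\frac32\gamma p\le1.9$, and so
\[
\int\kappa^{\gamma p}\Theta\rho_a\le L\|\kappa^{\gamma p}\|_{L^{3/2}}\|\Theta\|_{L^3(B)}\le C\ell^{4/3-\gamma p}\ell^{2/3}.
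\]
Finally, $\ell^{2/p}=\ell^{2}\ell^{-2/q}\le e\ell^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.form}]
Let $\tilde p=q/(q-2)$. Because $N^{1/q}=e$, the $L^{\tilde p}$ norm of each term of $\mathcal V$ is at most a constant times its $L^1$ norm. Hence
\begin{equation}\label{eq.V}
\|\mathcal V\|_{L^{\tilde p}}\le C\Big(\frac{n\beta q}N+\frac{\lambda\ell}N+\beta r_0\Big)\le\frac{Cq}{NR^2}.
\end{equation}

Fix $i$, all the species, and all the positions other than $x_i$. If the other $k-1$ points are not sparse, then $\psi$ vanishes for almost every $x_i$, so we may assume that they are. As a function of $x_i$, the weight $\pi_k$ is a constant multiple of $\Theta\rho_{a_i}$.

Let $B=B(x_j,2\ell)$ for some $j\ne i$. By~\eqref{eq.theta}, $\|\Theta^{\pm1}\|_{L^q(B)}\le C$. Let $\tilde q=2q/(q+1)$, whose Sobolev conjugate is $2q$. The Sobolev constant for this pair in the plane is at most $Cq$. After extension and scaling,
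\[
\|\psi\|_{L^{2q}(B)}\le Cq\big(\|\nabla\psi\|_{L^{\tilde q}(B)}+\ell^{-1}\|\psi\|_{L^{\tilde q}(B)}\big).
\]
For any function $h$, H\"older's inequality gives $\|h\|_{L^{\tilde q}(B)}^2\le\|\Theta^{-1}\|_{L^q(B)}\int_B|h|^2\Theta$. Therefore
\begin{align*}
\int_B\mathcal V(x_i-x_j)\,\psi^2\Theta\,dx_i&\le\|\mathcal V\|_{L^{\tilde p}}\|\Theta\|_{L^q(B)}\|\psi\|_{L^{2q}(B)}^2\\
&\le\frac{Cq^3}{NR^2}\int_B\big(|\nabla_i\psi|^2+\ell^{-2}\psi^2\big)\Theta\,dx_i .
\end{align*}
Since $|\nabla\log\rho_{a_i}|\le L$, the same inequality holds with $\Theta\rho_{a_i}$ in place of $\Theta$.

By sparsity, each point lies in fewer than $n=4000LR^2$ of the discs $B(x_j,2\ell)$. We sum over $j$, integrate in the remaining variables, and sum over $i$. Recalling that $N\ell^2=R^2$, we obtain the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{s.proof}

Let $\omega$ be a smooth radial probability density, supported in $B_\ell$, with $\omega\le C\ell^{-2}$ and $|\nabla\omega|\le C\ell^{-3}$. Define
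\[
\mu_a=\frac1N\sum_{i:\,a_i=a}\delta_{X_i},\qquad\bar\mu_a=\frac1N\sum_{i:\,a_i=a}\delta_{\bar X_i},\qquad\tilde K_{ab}=K_{ab}*\omega*\omega .
\]
Both $K^\far$ and $\tilde K$ are bounded by $C/(\ell+|x|)$. Since $\omega$ is even, a second-order Taylor expansion for $|x|\ge4\ell$ gives
\begin{equation}\label{eq.tildeK}
|K^\far(x)-\tilde K(x)|\le C\ell^2(\ell+|x|)^{-3}.
\end{equation}

\subsection{Two estimates on the far field}

\begin{lemma}\label{lem.iid}
With overwhelming probability, for all $t\le T$ and all $a,b$,
\[
\|\omega*\bar\mu_b\|_{L^\infty}\le L+1,\qquad\|\tilde K_{ab}*(\bar\mu_b-\rho_b)\|_{L^\infty}\le\ell .
\]
\end{lemma}

\begin{proof}
Fix $(t,x)$. The quantity $\tilde K_{ab}*\bar\mu_b(x)$ is an average of $N$ i.i.d.\ terms, bounded by $C/\ell$ and with variance at most $Cq$. By Bernstein's inequality, it deviates from its mean by more than $\ell/2$ with probability at most $Ce^{-R^2/(Cq)}$. In the same way, $\omega*\bar\mu_b(x)>L+\frac12$ with probability at most $Ce^{-R^2/C}$.

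With overwhelming probability, all the $\bar X_i$ stay in $B_N$ and are $\frac15$-H\"older with constant $N$. The kernels $\omega$ and $\tilde K$ have Lipschitz constant at most $CN^2$, and $\E|\bar X_i(t)-\bar X_i(s)|\le C|t-s|^{1/2}$. A union bound over a net of polynomial size therefore proves the claim on $[0,T]\times B_{2N}$. For $|x|\ge2N$ we have $\omega*\bar\mu_b(x)=0$, while $\tilde K_{ab}*\bar\mu_b(x)$ and $\tilde K_{ab}*\rho_b(x)$ are both $O(1/N)$.
\end{proof}

The next lemma is the $L^r$ form of Loeper's inequality~\cite{Loe}. For measures of equal mass, $\mathcal W_r^r$ denotes the infimum of $\int|x-y|^r$ over all couplings.

\begin{lemma}\label{lem.loeper}
Let $r\ge2$ and $A\ge1$. Let $\nu_0,\nu_1$ be compactly supported densities with the same mass, both bounded by $A$. Then
\[
\|K_{ab}*(\nu_1-\nu_0)\|_{L^r}\le CAr\,\mathcal W_r(\nu_0,\nu_1).
\]
\end{lemma}

\begin{proof}
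Let $\nu_s$ be the $\mathcal W_r$-geodesic from $\nu_0$ to $\nu_1$. For every $j>1$, the functional $\int\nu^j$ is convex along it~\cite[Proposition 9.3.9]{AGS}. Letting $j\to\infty$ shows that $\nu_s\le A$. Differentiating along the geodesic gives, for smooth $h$,
\[
\Big|\int h\,(\nu_1-\nu_0)\Big|\le\mathcal W_r(\nu_0,\nu_1)\int_0^1\Big(\int|\nabla h|^{r'}\nu_s\Big)^{1/r'}ds\le A\,\mathcal W_r(\nu_0,\nu_1)\|\nabla h\|_{L^{r'}} .
\]
Take $h(y)=\int K_{ab}(x-y)\cdot\varphi(x)\,dx$ with $\varphi\in C_c^\infty$. The distribution $\nabla K_{ab}$ is a Calder\'on--Zygmund kernel plus a multiple of the Dirac mass. Hence $\|\nabla h\|_{L^{r'}}\le Cr\|\varphi\|_{L^{r'}}$; see~\cite[Chapter II]{Ste}. The lemma follows by duality.
\end{proof}

\subsection{The stopping time is not reached}

\begin{proposition}\label{prop.tau}
If $C_1$ is large enough, then with overwhelming probability $\tau=\infty$ and
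\[
\max_i\sup_{t\le T}|X_i(t)-\bar X_i(t)|\le C\zeta .
\]
\end{proposition}

\begin{proof}
We work on the events of Proposition~\ref{prop.stopped} and Lemma~\ref{lem.iid}. The configuration is then sparse on the closed interval $[0,T\wedge\tau]$, and we restrict to that interval. Sparsity gives $\omega*\mu_b\le C$. Together with~\eqref{eq.tildeK}, it also gives $|(K^\far_{ab}-\tilde K_{ab})*\mu_b|\le C\ell$. In addition, $|\omega*\omega*F_a-F_a|\le2L\ell$. By Lemma~\ref{lem.iid}, therefore,
\begin{equation}\label{eq.far}
\|F^\far_a-F_a-\omega*\Phi_a\|_{L^\infty}\le C\ell,\qquad\Phi_a:=\sum_bK_{ab}*(\omega*\mu_b-\omega*\bar\mu_b).
\end{equation}

Let $r=\sqrt{\log N}$ and
\[
D(t)=\Big(\frac1N\sum_i|X_i(t)-\bar X_i(t)|^r\Big)^{1/r}.
\]
Pairing $X_i$ with $\bar X_i$ shows that $\mathcal W_r(\omega*\mu_b,\omega*\bar\mu_b)\le D$. Lemma~\ref{lem.loeper} then gives $\|\Phi_a\|_{L^r}\le CrD$. By Jensen's inequality,
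\[
\frac1N\sum_i|\omega*\Phi_{a_i}(X_i)|^r\le\sum_a\int|\Phi_a|^r\,\omega*\mu_a\le(CrD)^r .
\]

The noise cancels in the difference of~\eqref{eq.SDE} and~\eqref{eq.bar}, so that
\begin{equation}\label{eq.diff}
|X_i-\bar X_i|(t)\le\int_0^t\Big(L|X_i-\bar X_i|+|F^\far_{a_i}-F_{a_i}|(s,X_i)\Big)ds+I_i(t).
\end{equation}
Take the $\ell^r$ average over $i$. Since $\ell\le1/\lambda$, we find
\[
D(t)\le Cr\int_0^tD\,ds+\frac{Cq^2}\lambda,\qquad\text{and so}\qquad D\le Ce^{Cr}\frac{q^2}\lambda .
\]
Next, $\|\omega*\Phi_a\|_{L^\infty}\le C\ell^{-2/r}\|\Phi_a\|_{L^r}$ and $\ell^{-2/r}\le N^{1/r}=e^r$. As $1/\lambda=\zeta/R$, the estimate~\eqref{eq.far} yields
\[
\max_a\|F^\far_a-F_a\|_{L^\infty}\le Crq^2e^{Cr}\,\frac\zeta R .
\]
The constants here do not depend on $C_1$, and $R\ge e^{C_1r}$. We fix $C_1$ so large that the right side is at most $\zeta/2$.

Neither condition in the definition of $\tau$ then holds at time $T\wedge\tau$. Hence $\tau=\infty$. The bound on the trajectories follows from~\eqref{eq.diff}, the inequality $q^2/\lambda\le\zeta$ and Gr\"onwall's inequality.
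\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
To prove~\eqref{eq.coupling}, apply Proposition~\ref{prop.tau} with $R=e^{C_1\sqrt{\log N}}$. This choice satisfies~\eqref{eq.R} by~\eqref{eq.condition}, and $C\zeta\le R^{10}N^{-1/2}$ for large $N$.

To prove~\eqref{eq.TV}, take $R=(N\theta m)^{1/10}$. We must bound the $L^1$ distance by $C\sqrt{k/R}$, so we may assume that $k\le R$. Then $k<n$, and every $k$-particle configuration is sparse.

Let $\hat g\pi_k$ be the density of $(Z_1,\dots,Z_k)(t)$ on the event $\{t<\tau\}$, so that $0\le\hat g\le g_k$. Proposition~\ref{prop.tau}, the bound~\eqref{eq.mass} and Proposition~\ref{prop.y} give, respectively,
\[
\int\hat g\,\pi_k\ge1-CN^{-2},\qquad\int\pi_k\le1+CN^{-2},\qquad\int\hat g^2\pi_k\le y_k^{2/q}\Big(\int\pi_k\Big)^{1-2/q}\le1+\frac{Ck}R .
\]
Expanding the square, we obtain $\int(\hat g-1)^2\pi_k\le Ck/R$. Hence $\|\hat g\pi_k-\pi_k\|_{L^1}\le C\sqrt{k/R}$.

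It remains to remove the stopping time and the weight. We have $\|f_{k,N}-\hat g\pi_k\|_{L^1}\le CN^{-2}$. Also, $w_k=1$ unless two points are within $2r_0$ of each other, and this event has $\rho^{\otimes k}$-measure at most $Ck^2r_0^2$. Therefore
\[
\|\pi_k-\rho^{\otimes k}\|_{L^1}=2\int(\rho^{\otimes k}-\pi_k)_++\int\pi_k-1\le CN^{-2}.
\]
The triangle inequality gives~\eqref{eq.TV}.
\end{proof}

\section{Removing the noise and the core}\label{s.extend}

\subsection{The Groma--Balogh limit}

We need the solutions of~\eqref{eq.MV} to be regular uniformly in the parameters. This is a standard vanishing viscosity argument, which we include because the limiting mobilities may be degenerate. In this subsection constants may depend on $\rho^0$.

\begin{proposition}\label{prop.PDE}
Let $\rho^0$ be as in Theorem~\ref{thm.GB}, and put $\delta=\theta+\max_a|M_a-M^0_a|$. There is $L'\ge L$ such that, for all small $\delta$, equation~\eqref{eq.MV} has an $L'$-regular solution on $[0,T]$ with $\rho(0)=\rho^0(0)$. Moreover, $\sup_{t\le T}\|\rho(t)-\rho^0(t)\|_{L^1}\to0$ as $\delta\to0$.
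\end{proposition}

\begin{proof}
Since $\theta m>0$, the equation is semilinear and parabolic. It has a nonnegative local solution in $C_t(L^1\cap H^4)$, which conserves mass and continues for as long as its $H^4$ norm is bounded. Write $u_a=M_aF_a$ and $u^0_a=M^0_aF^0_a$. We have $\|\nabla u\|_{H^s}\le C\|\rho\|_{H^s}$ and $\|u\|_{L^\infty}\le C(1+\|\rho\|_{L^\infty})$. Discarding the diffusion and using the Moser product inequality~\cite[Chapter 3]{MB}, we get
\begin{equation}\label{eq.Hs}
\frac d{dt}\|\rho\|_{H^4}\le C\big(\|\nabla u\|_{L^\infty}+\|\rho\|_{L^\infty}\big)\|\rho\|_{H^4}\le C\|\rho\|_{H^2}\|\rho\|_{H^4}.
\end{equation}

Let $\xi=\rho-\rho^0$, and consider an interval $[0,t_1]\subset[0,T]$ on which $\|\xi\|_{H^2}\le1$. By~\eqref{eq.Hs}, $\|\rho\|_{H^4}\le C$ on this interval. The difference solves
\[
\partial_t\xi_a+\nabla\cdot(\xi_au_a)-\theta\nabla\cdot(M_a\nabla\xi_a)=-\nabla\cdot\big(\rho^0_a(u_a-u^0_a)\big)+\theta\nabla\cdot(M_a\nabla\rho^0_a).
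\]
The Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities give
\[
\|u-u^0\|_{L^4}+\|\nabla(u-u^0)\|_{L^{4/3}}\le C(\|\xi\|_{L^{4/3}}+\delta).
\]
So the right side of the equation for $\xi$ is bounded in $L^{4/3}$ by $C(\|\xi\|_{L^{4/3}}+\delta)$. By Gr\"onwall's inequality, $\|\xi\|_{L^{4/3}}\le C\delta$. Interpolating between $L^{4/3}\subset H^{-1/2}$ and $H^4$ gives $\|\xi\|_{H^2}\le C\delta^{4/9}$. For small $\delta$, a continuity argument shows that we may take $t_1=T$.

Thus $\rho$ is a classical solution, and $\rho$, $F$, $\nabla F$ and $\nabla^2F$ are bounded uniformly in $\delta$. To bound $\nabla\log\rho$, use the Feynman--Kac formula
\[
\rho_a(t,x)=\E\Big[\rho_a(0,Y^x_t)\exp\Big({-}\int_0^t\nabla\cdot u_a(t-s,Y^x_s)\,ds\Big)\Big],
\]
where $dY^x_s=-u_a(t-s,Y^x_s)\,ds+\sqrt{2\theta M_a}\,dW_s$ and $Y^x_0=x$. Pathwise, $|Y^x_s-Y^{x'}_s|\le C|x-x'|$. Both $\log\rho_a(0)$ and $\nabla\cdot u_a$ are Lipschitz. Hence $0<\rho_a(t,x)\le e^{C|x-x'|}\rho_a(t,x')$, and $\rho$ is $L'$-regular.

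Finally, $u$ and $u^0$ are bounded, so $\rho$ and $\rho^0$ are tight uniformly in $t$ and $\delta$. Convergence in $L^{4/3}$ therefore implies convergence in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.GB}]
For large $N$, Proposition~\ref{prop.PDE} provides an $L'$-regular solution $\rho$, with $L'$ independent of $N$. Condition~\eqref{eq.condition} also holds for large $N$. By~\eqref{eq.TV},
\[
\|f_{k,N}-(\rho^0)^{\otimes k}\|_{L^1}\le C\sqrt k\,(N\theta m)^{-1/20}+k\|\rho-\rho^0\|_{L^1},
\]
and both terms tend to zero uniformly on $[0,T]$.
\end{proof}

\subsection{The system without a core}

\begin{proposition}\label{prop.nocore}
In the setting of Theorem~\ref{thm.main}, fix a large $N$, take $R=e^{C_1\sqrt{\log N}}$, and let $\eps\to0$. The laws of
\[
\big(X(\cdot\wedge\tau),\ T\wedge\tau,\ (a_i),\ W,\ \bar X\big)
\]
are tight. Let $(X,\tau_*,(a_i),W,\bar X)$ be distributed according to any limit point. Then on $[0,\tau_*]$ the process $X$ solves~\eqref{eq.SDE} with $K$ in place of $K^\eps$, and its drift is absolutely integrable. With overwhelming probability, $\tau_*=T$ and~\eqref{eq.coupling} holds.
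\end{proposition}

\begin{proof}
The bound~\eqref{eq.54} is uniform in $\eps$. It bounds the $\frac15$-H\"older norms of the stopped paths in probability, which gives tightness. By~\eqref{eq.pair}, for $i\ne j$,
\[
\E\int_0^{T\wedge\tau}|X_i-X_j|^{-5/4}\,dt\le C_N
\]
uniformly in $\eps$. By lower semicontinuity, the limit satisfies the same bound on $[0,\tau_*]$.

For $\varrho\ge\eps$, replace $K^\eps$ by the bounded continuous kernel $(1-\chi(\cdot/\varrho))K$. This changes the integrated drift by at most $C_N\varrho^{1/4}$ in expectation. The same is true in the limit, with $K$ in place of $K^\eps$. Sending $\eps\to0$ and then $\varrho\to0$ gives the equation.

The event that $\tau_*<T$ or that~\eqref{eq.coupling} fails is open. Its probability is therefore bounded by Proposition~\ref{prop.tau} and the portmanteau theorem.
\end{proof}

\end{document}
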